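\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ep}{\epsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Galois generators of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
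Amoroso conjectured that if $\Q(\al)/\Q$ is Galois with group $S_n$, then the Weil height of $\al$ tends to infinity with $n$. We disprove this. The splitting field of $x^n-x-1$ has a generator whose height tends to $0.3230\ldots$, and an integral generator whose height tends to $0.4262\ldots$. In each case every larger real number is also a limit. The analogous conjecture for $A_n$ fails as well. The generators are values of a rational function on an algebraic torus. The proofs combine the Galois action on the character group of the torus with theorems of Zhang and Bilu on small points.
\end{abstract}

\section{Introduction}

Let $h$ denote the absolute logarithmic Weil height. We answer the following question.

\begin{qu}\label{q:main}
Suppose that $\Q(\al)/\Q$ is Galois with group $S_n$. Must $h(\al)$ be large when $n$ is large?
\end{qu}

Call $\al$ a \emph{Galois generator} if $\Q(\al)/\Q$ is Galois. For such numbers, roots of unity and zero aside, much better height bounds are known than for general algebraic numbers of degree $d$. Amoroso--David \cite{AD} proved Lehmer's bound $h(\al)\ge c/d$ for them, and Amoroso--Masser \cite{AM} improved this to $h(\al)\ge c(\ep)d^{-\ep}$. When the Galois group is abelian, Amoroso--Dvornicich \cite{ADv} proved $h(\al)\ge(\log5)/12$.

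Amoroso \cite{Amo} conjectured that the answer to Question \ref{q:main} is yes, i.e.\ that $h(\al)\ge c(n)$ for some function $c(n)\to\infty$. He proved this for two classical constructions of generators from the roots $\be_1,\ldots,\be_n$ of a polynomial: products $\prod\be_i^{a_i}$ of conjugate units, and sums $\sum a_i\be_i$ of conjugate integers. Jenvrin \cite{Jen} obtained analogous results for $A_n$. As far as we know, these are the best earlier results on the conjecture, and no family of generators of bounded height was known for either group.

We show that the answer is no. Two constants appear in the statements. Writing $\mathrm m$ for the logarithmic Mahler measure, they are
\[
\mu=\mathrm m(1+x+y)=0.32306\ldots,\qquad
\mu'=\mathrm m(1+x+y+z)=\frac{7\zeta(3)}{2\pi^2}=0.42627\ldots.
\]
Both were evaluated by Smyth; see \cite{Boyd,Smy81}.

{\bf Standing notation.} Throughout, $\be$ is an algebraic number of degree $n$ with conjugates $\be_1,\ldots,\be_n$. We set $P=\Q(\be_1,\ldots,\be_n)$ and $G=\Gal(P/\Q)\subset S_n$. For each place $v$ of $\Q$ we fix an extension of the usual absolute value $|\cdot|_v$ to $\bar\Q$.

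\begin{defn}
The \emph{spread} of $\be$ is $s(\be)=\sum_vs_v(\be)$, where $s_v(\be)=\max_{i,j}\log|\be_i/\be_j|_v$.
\end{defn}

Our first result says that small spread forces the Galois closure to have generators of bounded height.

\begin{mainthm}[Criterion for bounded height]\label{thm:criterion}
For each large $n$, let $\be=\be^{(n)}$ be an algebraic number of degree $n$ whose Galois closure $P_n$ has group $S_n$ or $A_n$. Assume that $s(\be)>0$ and that $s(\be)=o(n^{-5/6})$ as $n\to\infty$.
\begin{enumerate}[(i)]
\item For every real $H\ge\mu$ there are $\al_n$ with $\Q(\al_n)=P_n$ and $h(\al_n)\to H$.
\item If the $\be^{(n)}$ are units and $H\ge\mu'$, then the $\al_n$ can be taken to be algebraic integers.
\end{enumerate}
\end{mainthm}

We verify the hypothesis for two families of trinomials.

\begin{mainthm}[Amoroso's conjecture is false]\label{thm:symmetric}
Let $P_n$ be the splitting field of $x^n-x-1$, which has Galois group $S_n$. For every $H\ge\mu$ there are generators $\al_n$ of $P_n$ with $h(\al_n)\to H$. For $H\ge\mu'$ they can be taken to be algebraic integers.
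\end{mainthm}

\begin{mainthm}[Alternating groups]\label{thm:alternating}
For every $H\ge\mu$ there are algebraic numbers $\al_n$, defined for all large $n$, such that $\Q(\al_n)/\Q$ is Galois with group $A_n$ and $h(\al_n)\to H$.
\end{mainthm}

The generators are explicit. Label the $n$ roots by distinct points $(a_i,b_i,c_i)$ of $\Z^3$ of size $O(n^{1/3})$, chosen as in \S\ref{sec:characters}, and set
\[
u_1=\prod\be_i^{a_i},\qquad u_2=\prod\be_i^{b_i},\qquad u_3=\prod\be_i^{c_i}.
\]
The limits $\mu$ and $\mu'$ are attained, respectively, by
\begin{equation}\label{eqn:generators}
u_3\cdot\frac{1+u_1+u_2}{1+u_1^{-1}+u_2^{-1}}\qquad\text{and}\qquad u_3\,(1+u_1+u_2).
\end{equation}

\begin{rmk}
Here is why single products behave so differently. If $\prod\be_i^{a_i}$ generates an $S_n$-extension, then the $a_i$ are distinct, so the vector $a$ has length at least of order $n^{3/2}$. For the roots of $x^n-x-1$ the height of the product is at most $O(|a|\log n/n)$, which is no help for such $a$. Three products can share the work of separating the roots. Each exponent vector then has length $O(n^{5/6})$, so each product has height tending to $0$. Combining them as in (\ref{eqn:generators}) costs only a constant.
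\end{rmk}

\begin{rmk}
Smyth has asked whether the heights of all Galois generators, other than zero and roots of unity, are bounded below by a positive constant; see \cite{Jen}. We do not settle this. Theorem \ref{thm:symmetric} shows that for $S_n$ no asymptotic lower bound can exceed $\mu$. We also do not know whether Amoroso's conjecture holds for generators that are units.
\end{rmk}

{\bf Techniques.} The method comes from Tshishiku's work \cite{Tsh} on the arithmeticity of $\Z^n\rtimes\Z$. There an algebraic unit is regarded as a point of a torus obtained by restriction of scalars. Questions about the unit become questions about the Zariski closure of the group it generates, and these are answered using the Galois action on the character group. In particular, a $2$-transitive Galois group makes the character group rationally irreducible, and this gives Zariski density \cite[\S7.2]{Tsh}.

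We apply the same translation to Question \ref{q:main}. Irreducibility gives both Zariski density and a bound on the heights of short characters. Zhang's theorem then shows that an equation of bounded shape among short characters holds at $\be$ only if it holds on the whole torus. The stabilizer of the number (\ref{eqn:generators}) can therefore be computed from a divisor on the torus. Bilu's theorem gives the height.

Some ingredients have earlier sources. The products $\prod\be_i^{a_i}$ and their heights are studied in \cite{Amo}. Multiplicative independence of conjugates for large Galois groups goes back to Smyth \cite{Smy86}. Dividing a polynomial by its reciprocal is a device of Salem, Siegel and Smyth; see \cite{Smy08}. Realizing $A_n$ by making the discriminant of a trinomial a square is classical; see \cite[\S4.5]{Ser}. What is new is the use of several short characters in place of one long one, together with the proof that the resulting numbers generate.

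{\bf Section outline.} Background on heights is in \S\ref{sec:heights}, and the torus is introduced in \S\ref{sec:tori}. We prove Theorem \ref{thm:criterion} in \S\ref{sec:criterion}, Theorem \ref{thm:symmetric} in \S\ref{sec:symmetric}, and Theorem \ref{thm:alternating} in \S\ref{sec:alternating}.

\section{Heights and small points}\label{sec:heights}

Write $\avg_g$ for the average over $g\in G$. For $\eta\in P^\times$, the product formula reads $\sum_v\avg_g\log|g\eta|_v=0$, and
\begin{equation}\label{eqn:height}
h(\eta)=\sum_v\avg_g\log^+|g\eta|_v=\frac12\sum_v\avg_g\big|\log|g\eta|_v\big|.
\end{equation}
The height is Galois invariant and satisfies $h(\eta\eta')\le h(\eta)+h(\eta')$ and $h(\eta^j)=|j|\,h(\eta)$. By Kronecker's theorem, $h(\eta)=0$ only if $\eta$ is a root of unity. See \cite[Ch.\ 1]{BG}.

We use two theorems about points of small height on $G_m^k$. A \emph{torsion coset} is a translate of a subtorus by a point of finite order.

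\begin{thm}[Zhang \cite{Zha}; see also {\cite[Thm.\ 4.2.2]{BG}}]\label{thm:zhang}
Let $Y\subset G_m^k$ be a Zariski closed subset defined over $\bar\Q$. There is $\ep>0$ such that every point of $Y(\bar\Q)$ whose coordinates all have height less than $\ep$ lies on a torsion coset contained in $Y$.
\end{thm}

\begin{thm}[Bilu \cite{Bil}]\label{thm:bilu}
Let $\xi_n\in G_m^k(\bar\Q)$ be points whose coordinates have heights tending to $0$. Assume that each proper algebraic subgroup contains $\xi_n$ for only finitely many $n$. Then the uniform probability measures on the Galois orbits of the $\xi_n$ converge weakly, on $(\C^\times)^k$, to the Haar probability measure of $(S^1)^k$.
\end{thm}

As usual, weak convergence implies convergence of integrals for every bounded measurable function that is continuous outside a closed set of Haar measure zero.

\section{The torus, its character group, and short characters}\label{sec:tori}

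In this section we assume that $G$ is $2$-transitive and that $s(\be)>0$.

Set $K=\Q(\be)$ and $T=R_{K/\Q}(G_m)/G_m$. The character group of $T$ is
\[
X=\{x\in\Z^n:x_1+\cdots+x_n=0\},
\]
and $G$ acts on it by permuting coordinates; compare \cite[\S5]{Tsh}. We give $X$ the standard inner product and norm $|x|$. The number $\be$ defines a point of $T(\bar\Q)=\Hom(X,\bar\Q^\times)$, at which the character $x$ takes the value
\[
\be^x=\be_1^{x_1}\cdots\be_n^{x_n}.
\]
We write $e^x$ for $x$ viewed as an element of the group ring $\Q[X]$. This is a ring of Laurent polynomials, so it has unique factorization, and its units are the nonzero multiples of the $e^x$. Evaluation at $\be$ is a ring homomorphism $\Q[X]\to P$. It commutes with $G$, since $g(\be^x)=\be^{gx}$.

\begin{lem}[Zariski density]\label{lem:dense}
If $x\in X$ is nonzero, then $\be^x$ is not a root of unity.
\end{lem}

\begin{proof}
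The set of $x$ for which $\be^x$ is a root of unity is a $G$-submodule of $X$. Since $G$ is $2$-transitive, $X\otimes\Q$ is irreducible. So if this submodule is nonzero, it has finite index. Then every $\be_i/\be_j$ is a root of unity, and $s(\be)=0$, contrary to assumption.
\end{proof}

In other words, $\be$ generates a Zariski dense subgroup of $T$. The next lemma bounds heights by the Euclidean norm, which is much smaller than the bound $\sum|x_i|$ given by the triangle inequality.

\begin{lem}[Height of a character]\label{lem:height}
For $x\in X$ we have $h(\be^x)\le|x|\,s(\be)$.
\end{lem}

\begin{proof}
Fix a place $v$. Let $\ell$ be the vector $(\log|\be_i|_v)_i$ with its mean subtracted from each coordinate. Then $\sum\ell_i=0$ and $|\ell|\le\sqrt n\,s_v(\be)$, and $\log|g\be^x|_v=\pair{gx,\ell}$.

By $2$-transitivity, $\avg_g(gx)_i(gx)_j$ equals $|x|^2/n$ if $i=j$ and $-|x|^2/(n(n-1))$ if $i\ne j$. Since $\sum_{i\ne j}\ell_i\ell_j=-|\ell|^2$, we get
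\[
\avg_g\pair{gx,\ell}^2=\frac{|x|^2|\ell|^2}{n-1}\le2\,|x|^2s_v(\be)^2.
\]
The lemma follows from (\ref{eqn:height}) and the Cauchy--Schwarz inequality.
\end{proof}

We now pass from equations at $\be$ to identities on $T$. It is essential that the constant below is independent of $n$ and $\be$.

\begin{prop}[Transfer to the torus]\label{prop:transfer}
Let $\Psi$ be a Laurent polynomial over $\Q$ in $k$ variables. There is $\ep>0$, depending only on $\Psi$, with the following property. If $y_1,\ldots,y_k\in X$ satisfy $h(\be^{y_i})<\ep$ for all $i$ and $\Psi(\be^{y_1},\ldots,\be^{y_k})=0$, then $\Psi(e^{y_1},\ldots,e^{y_k})=0$ in $\Q[X]$.
\end{prop}

\begin{proof}
Let $Y\subset G_m^k$ be the zero set of $\Psi$, and take $\ep$ from Theorem \ref{thm:zhang}. The characters $y_i$ define a homomorphism $\pi:T\to G_m^k$ over $\bar\Q$. The point $\pi(\be)$ lies on a torsion coset $\zeta S\subset Y$, where $S$ is a subtorus.

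Let $\chi\in\Z^k$ be a character that is trivial on $S$. Then $\chi(\pi(\be))=\chi(\zeta)$ is a root of unity, so $\sum\chi_iy_i=0$ by Lemma \ref{lem:dense}. Thus $\chi$ is trivial on $\pi(T)$. As $S$ is the intersection of the kernels of these $\chi$, we get $\pi(T)\subset S$. In particular $\pi(\be)\in S$, so $\zeta S=S$. Hence $\pi(T)\subset Y$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Throughout this section $n$ is large, and $G$ contains $A_n$, so \S\ref{sec:tori} applies. There are three steps.

\underline{Step 1}. We choose three short characters and build a rational function $\rho$ from them (\S\ref{sec:characters}).

\underline{Step 2}. We show that $\al=\rho(\be)$ generates $P$, and that it still does after multiplication by any power of $\be_1/\be_2$ (\S\ref{sec:generate}).

\underline{Step 3}. We compute the limit of $h(\al)$, and use the powers of $\be_1/\be_2$ to reach every larger value (\S\ref{sec:limit}).

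\subsection{Three short characters}\label{sec:characters}

\begin{lem}\label{lem:choice}
For large $n$ there are $a,b,c\in X$ such that
\begin{enumerate}[(i)]
\item $a,b,c$ are linearly independent and have norm $O(n^{5/6})$;
\item the $n$ triples $(a_i,b_i,c_i)$ are distinct;
\item the triangle with vertices $0,a,b$ has three different side lengths;
\item each of $a_1,a_2$ occurs only once among the coordinates of $a$, and no value occurs more than $n-5$ times.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\lceil n^{1/3}\rceil$. Choose distinct points $p_1,\ldots,p_n\in\Z^3$ forming a set that is stable under negation, as follows. Take $p_1=-p_2=(M+1,0,0)$. Take the other points in $[-M,M]^3$, including $\pm(0,1,0)$ and $\pm(0,0,1)$, and including $0$ if $n$ is odd.

Write $p_i=(a_i,b_i',c_i)$. Then $a,b',c$ lie in $X$ and satisfy (i) and (ii). Property (iv) holds because each value occurs in $a$ at most $(2M+1)^2$ times.

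Each of the equations $|a|=|jb'|$, $|a-jb'|=|a|$ and $|a-jb'|=|jb'|$ has at most one solution $j>0$. So $b=jb'$ satisfies (iii) for some $j\in\{1,2,3,4\}$. The other properties are unaffected.
\end{proof}

Fix such $a,b,c$, and set $u_1=\be^a$, $u_2=\be^b$, $u_3=\be^c$. By Lemma \ref{lem:height} and the hypothesis on $s(\be)$,
\begin{equation}\label{eqn:small}
h(u_1),\ h(u_2),\ h(u_3)\longrightarrow0\qquad(n\to\infty).
\end{equation}
Define elements of $\Q[X]$ by
\[
A=1+e^a+e^b,\qquad A^*=1+e^{-a}+e^{-b}.
\]
We write $F\sim F'$ if $F$ and $F'$ differ by a unit of $\Q[X]$.

\begin{lem}\label{lem:triangle}
The elements $A$ and $A^*$ are irreducible, and $A\not\sim A^*$. If $g\in G$ and $gA\sim A$, then $ga=a$ and $gb=b$.
\end{lem}

\begin{proof}
Newton polytopes add under multiplication. So, up to a unit, any factor of $A$ is supported in $X\cap(\Q a+\Q b)$. This group is contained in $\frac1N(\Z a+\Z b)$ for some $N\ge1$. In the variables $y=e^{a/N}$ and $z=e^{b/N}$ we have $A=1+y^N+z^N$, which is irreducible. Hence $A$ is irreducible, and likewise $A^*$. A nondegenerate triangle is not a translate of its negative, so $A\not\sim A^*$.

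Suppose that $gA\sim A$. Then $\{0,ga,gb\}=w+\{0,a,b\}$ for some $w\in X$. Both $g$ and translation by $w$ are isometries taking $\{0,a,b\}$ onto this set. By Lemma \ref{lem:choice}(iii) they agree on each of the three vertices. At the vertex $0$ this gives $w=0$, and then $ga=a$ and $gb=b$.
\end{proof}

We treat the two parts of Theorem \ref{thm:criterion} together. Set
\[
\rho=e^cA\,(A^*)^{-\theta},\qquad\text{where $\theta=1$ for part (i) and $\theta=0$ for part (ii).}
\]
By (\ref{eqn:small}) and Proposition \ref{prop:transfer}, neither $A$ nor $A^*$ vanishes at $\be$ when $n$ is large. So $\al=\rho(\be)$ is a well-defined nonzero element of $P$. It is the first number in (\ref{eqn:generators}) if $\theta=1$, and the second if $\theta=0$.

\subsection{Computing the stabilizer}\label{sec:generate}

Set $z=\be_1/\be_2$.

\begin{prop}\label{prop:generate}
For all large $n$ and all $j\in\Z$, we have $\Q(\al z^j)=P$.
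\end{prop}

\begin{proof}
First we record two implications, valid for large $n$ and all $g,g'\in G$:
\begin{align}
g\al=\al\quad&\Longrightarrow\quad g\rho=\rho,\label{eqn:first}\\
g'(g\al/\al)=g\al/\al\quad&\Longrightarrow\quad g'(g\rho/\rho)=g\rho/\rho.\label{eqn:second}
\end{align}
To see this, clear denominators. Each hypothesis then says that a Laurent polynomial, in $6$ or $12$ variables, vanishes at a tuple of values $\be^y$ with each $y$ in the $G$-orbit of $a$, $b$ or $c$. These two Laurent polynomials do not depend on $n$, $g$ or $g'$. The values $\be^y$ are conjugates of $u_1,u_2,u_3$, so Proposition \ref{prop:transfer} applies by (\ref{eqn:small}).

Now suppose that $g\in G$ fixes $\al z^j$. We must show that $g=1$.

{\it Claim.} $gA\sim A$.

{\it Proof of the claim.} Let $J$ be the complement of $\{1,2,g(1),g(2)\}$ in $\{1,\ldots,n\}$, and let $G'\subset G$ be the alternating group on $J$. It fixes $z$ and $gz$, so it fixes $g\al/\al=(z/gz)^j$. By (\ref{eqn:second}), $G'$ fixes $g\rho/\rho$. It therefore preserves the divisor of this function, which is
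\[
D=(gA)-(A)-\theta\,(gA^*)+\theta\,(A^*).
\]
By Lemma \ref{lem:triangle}, the four terms are prime divisors and $(A^*)\ne(A)$.

Suppose that $(gA)\ne(A)$. Then $(A)$ has negative coefficient in $D$, so it belongs to the support of $D$. This support has at most four elements and is permuted by $G'$. Since $G'$ is simple of order greater than $24$, it fixes each of them. Thus $g'A\sim A$ for all $g'\in G'$. By Lemma \ref{lem:triangle}, $G'$ fixes $a$, so $a$ is constant on $J$. As $|J|\ge n-4$, this contradicts Lemma \ref{lem:choice}(iv). The claim follows.

By the claim and Lemma \ref{lem:triangle}, $g$ fixes $a$ and $b$. By Lemma \ref{lem:choice}(iv), it fixes the indices $1$ and $2$. Hence $gz=z$, and so $g\al=\al$. Now (\ref{eqn:first}) gives $g\rho=\rho$. Since $g$ fixes $A$ and $A^*$, it follows that $gc=c$. Thus $g$ fixes $a$, $b$ and $c$, and $g=1$ by Lemma \ref{lem:choice}(ii).
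\end{proof}

\subsection{Computing the height}\label{sec:limit}

\begin{prop}\label{prop:limit}
As $n\to\infty$, the height $h(\al)$ tends to $\mu$ if $\theta=1$, and to $\mu'$ if $\theta=0$.
\end{prop}

\begin{proof}
Set $\xi=(u_1,u_2,u_3)$. By Lemmas \ref{lem:dense} and \ref{lem:choice}(i), $\xi$ lies in no proper algebraic subgroup of $G_m^3$. Together with (\ref{eqn:small}), this shows that Theorem \ref{thm:bilu} applies to the points $\xi$.

For $t=(t_1,t_2,t_3)$, write $B=1+t_1+t_2$ and $B^*=1+t_1^{-1}+t_2^{-1}$, and set
\[
L_v(t)=\sum_{i=1}^3\big|\log|t_i|_v\big|.
\]
By (\ref{eqn:height}) and (\ref{eqn:small}),
\begin{equation}\label{eqn:L}
\sum_v\avg_gL_v(g\xi)\longrightarrow0.
\end{equation}
Let $\kappa_v=\log3$ if $v=\infty$, and $\kappa_v=0$ otherwise. Write $[f]_p^q=\min(\max(f,p),q)$ for the truncation of $f$. All integrals below are over $(S^1)^3$ with respect to Haar measure.

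{\bf Case: $\theta=0$.} Here $h(\al)=\sum_v\avg_g\phi_v(g\xi)$, where $\phi_v=\log^+|t_3B|_v$. We have $0\le\phi_v\le L_v+\kappa_v$. By (\ref{eqn:L}), the finite places contribute $o(1)$, and replacing $\phi_\infty$ by the bounded continuous function $[\phi_\infty]_0^{\log3}$ changes the sum by $o(1)$. Theorem \ref{thm:bilu} gives $h(\al)\to\int\log^+|B|$. This equals $\mu'$ by Jensen's formula.

{\bf Case: $\theta=1$.} By the product formula, $h(\al)=\sum_v\avg_g\phi_v(g\xi)$, where now
\[
\phi_v=\log\max(|t_3B|_v,|B^*|_v).
\]
On $(S^1)^3$ we have $|B^*|=|B|$, so $\phi_\infty=\log|B|\le\log3$ there.

For the upper bound, note that $\phi_v\le L_v+\kappa_v$. Hence $\phi_\infty\le[\phi_\infty]_{-R}^{\log3}+L_\infty$ for every $R>0$. By (\ref{eqn:L}) and Theorem \ref{thm:bilu},
\[
\limsup_{n\to\infty}h(\al)\le\int\max(\log|B|,-R).
\]
The right side tends to $\mu$ as $R\to\infty$.

For the lower bound, we use the identity
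\[
(1+t_1)B-t_1t_2B^*=1+t_1+t_1^2.
\]
It shows that $\psi_v:=\phi_v-\log|1+t_1+t_1^2|_v$ satisfies $\psi_v\ge-L_v-\kappa_v$. Since $u_1$ is not a root of unity, $1+u_1+u_1^2\ne0$, and the product formula gives $h(\al)=\sum_v\avg_g\psi_v(g\xi)$. For every $R>0$ we have $\psi_\infty\ge[\psi_\infty]_{-\log3}^R-L_\infty$. This truncation is bounded, and it is continuous outside the null set where $1+t_1+t_1^2=0$. By (\ref{eqn:L}) and Theorem \ref{thm:bilu},
\[
\liminf_{n\to\infty}h(\al)\ge\int\min(\psi_\infty,R).
\]
As $R\to\infty$, the right side tends to $\mathrm m(B)-\mathrm m(1+t_1+t_1^2)=\mu$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:criterion}. Fix $H$ with $H\ge\lim h(\al)$. Lemmas \ref{lem:dense} and \ref{lem:height} give $0<h(z)\le\sqrt2\,s(\be)$, so $h(z)\to0$. For fixed $n$, the sequence $h(\al z^j)$ tends to infinity with $j$, and consecutive terms differ by at most $h(z)$. Let $j\ge0$ be minimal with $h(\al z^j)\ge H$, and set $\al_n=\al z^j$. Then
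\[
H\le h(\al_n)\le\max\big(h(\al),\,H+h(z)\big),
\]
so $h(\al_n)\to H$. By Proposition \ref{prop:generate}, $\al_n$ generates $P_n$. If $\be$ is a unit and $\theta=0$, then $\al_n=z^ju_3(1+u_1+u_2)$ is an algebraic integer. \qed

\section{Proof of Theorem \ref{thm:symmetric}}\label{sec:symmetric}

The polynomial $x^n-x-1$ is irreducible by Selmer \cite{Sel}, and its Galois group is $S_n$ by Osada \cite{Osa}. Let $\be$ be a root. It is a unit, so $s(\be)=s_\infty(\be)$. One conjugate is a real number greater than $1$, and the product of all conjugates is $\pm1$. Hence $s(\be)>0$.

Let $n\ge3$, and let $r$ be the modulus of a complex root. If $r\ge1$, then $r^n\le r+1\le2r$, so $\log r\le(\log2)/(n-1)$. If $r\le1-(\log n)/n$, then
\[
1\le r^n+r\le\frac1n+1-\frac{\log n}n<1,
\]
which is impossible. Therefore $s(\be)=O((\log n)/n)$, and Theorem \ref{thm:criterion} applies. \qed

\section{Proof of Theorem \ref{thm:alternating}}\label{sec:alternating}

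By Theorem \ref{thm:criterion}, it suffices to find, for each large $n$, a number $\be$ of degree $n$ with $G=A_n$ and $0<s(\be)=O((\log n)/n)$.

Choose a prime $m$ with $n/3<m<n/2$, and set $k=n-m$. Then $m$ is odd, $m<k$, and $m,k,n$ are pairwise coprime. Choose integers $i,j$ with $ki-nj=1$. For $t\in\Q\setminus\{0,1\}$, consider
\[
f_t(x)=m\,x^n-n\,t^jx^m+k\,t^i.
\]

\subsection{The spread of a root}

\begin{lem}\label{lem:spread}
If $f_t$ is irreducible and $\be$ is a root, then $s(\be)=O\big((n\log n+h(t))/n^2\big)$.
\end{lem}

\begin{proof}
Fix a place $v$, and set $r_1=|nt^j/m|_v^{1/k}$ and $r_2=|kt^{i-j}/n|_v^{1/m}$. These are the radii at which consecutive terms of $f_t$ have equal size.

Suppose that $v$ is finite. If $|x|_v$ is larger than both radii or smaller than both, then one term of $f_t(x)$ is strictly larger than the others. So every root has absolute value between $r_1$ and $r_2$. If $v=\infty$, the same holds after widening the interval by a factor $2^{1/m}$ at each end: outside the wider interval the sizes of the three terms change monotonically, by a factor greater than $2$ at each step.

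Now $(r_1/r_2)^{km}=|\tau|_v$, where $\tau=n^n/(m^mk^kt)$. Summing over $v$ gives
\[
s(\be)\le\frac{2h(\tau)}{km}+\frac{2\log2}m.
\]
Since $h(\tau)=O(n\log n+h(t))$ and $k,m>n/3$, the lemma follows.
\end{proof}

\subsection{Choice of the parameter}

The discriminant formula for trinomials \cite{Swa} says that, for $m$ coprime to $n$,
\[
\disc(c_0x^n+c_1x^m+c_2)=(-1)^{n(n-1)/2}c_0^{k-1}c_2^{m-1}\big(n^nc_0^mc_2^k+(-1)^{n-1}k^km^mc_1^n\big).
\]
In our case this gives
\[
\disc f_t=(-1)^{n(n-1)/2}\,n^n(mk)^{n-1}\,t^{i(m-1)+jn}\,(t-1).
\]
The exponent of $t$ has the same parity as $n$. Indeed $m-1$ is even, and if $n$ is odd then $k$ is even and $jn=ki-1$ is odd. So up to squares,
\[
\disc f_t=\delta\,t^n(t-1),\qquad\text{where }\ \delta=(-1)^{n(n-1)/2}\cdot\begin{cases}mk&n\text{ even},\\ n&n\text{ odd}.\end{cases}
\]
Set $\sigma=(-1)^n$. The discriminant is then a nonzero square whenever $t^\sigma=1+\sigma\delta y^2$ with $y\in\Q^\times$.

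We choose $y$ as follows. Let $N=2nmk$. Let $\ell$ be a prime factor of $1+\sigma\delta N^2$, and let $\ell'$ be a prime factor of $N\ell+1$. These primes are distinct and do not divide $N$. Since $\ell\nmid2\delta N$, one of the two numbers $y_0\in\{N,N+\ell\}$ satisfies $\ord_\ell(1+\sigma\delta y_0^2)=1$. Put $y=y_0+\ell^2/\ell'$, and define $t$ by $t^\sigma=1+\sigma\delta y^2$.

Then $\ord_\ell(t^\sigma)=1$ and $\ord_{\ell'}(t^\sigma)=-2$. Relabeling $\ell,\ell'$, we have primes $p,q\nmid N$ with
\begin{equation}\label{eqn:valuations}
(\ord_pt,\ \ord_qt)=\begin{cases}(1,-2)&n\text{ even},\\(2,-1)&n\text{ odd}.\end{cases}
\end{equation}
All the integers chosen here have size $n^{O(1)}$, so $h(t)=O(\log n)$.

\subsection{The Galois group}

\begin{prop}\label{prop:galois}
For this $t$, the polynomial $f_t$ is irreducible with Galois group $A_n$, and its roots have positive spread.
\end{prop}

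\begin{proof}
Let $G\subset S_n$ be the Galois group. The discriminant is a square, so $G\subset A_n$. We use the fact that, over an unramified extension of $\Q_p$ or $\Q_q$, the degree of an irreducible factor is divisible by the denominator of the valuation of its roots.

{\bf The prime $p$.} Write $\nu=\ord_pt$. The Newton polygon of $f_t$ at $p$ has two segments. There are $m$ roots of valuation $\nu(i-j)/m$ and $k$ roots of valuation $\nu j/k$. Since $k(i-j)-mj=1$, these valuations are different, and by (\ref{eqn:valuations}) their denominators are $m$ and $k/\nu$.

So over the maximal unramified extension of $\Q_p$, the polynomial $f_t$ has one irreducible factor of degree $m$, and its other factors have degree $k$ or $k/\nu$. These degrees are prime to $p$. The inertia group is therefore tame, and it is generated by a permutation $\gamma$ whose cycle lengths are these degrees. In particular $\gamma^k$ is an $m$-cycle. If $n$ is even, then $\nu=1$, and $\gamma$ has cycle type $(m,k)$ with $m$ and $k$ odd.

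{\bf The prime $q$.} Here the Newton polygon is a single segment, and all roots have valuation $i\ord_q(t)/n$. Since $i$ is coprime to $n$, the denominator is $n$ if $n$ is odd, and $n/2$ if $n$ is even. So $G$ is transitive if $n$ is odd. If $n$ is even, every orbit has size $n/2$ or $n$, and $\gamma$ has a cycle of length $k>n/2$. So $G$ is transitive in this case too, and $f_t$ is irreducible. The two different valuations at $p$ show that its roots have positive spread.

{\bf Primitivity.} Suppose that $G$ preserves a system of blocks of size $d$, with $1<d<n$. The $m$-cycle $\gamma^k$ has prime order. If it moved a block, it would move at least $m$ blocks, and hence more than $m$ points. So it fixes every block, and its support lies in a single block. Thus $d\ge m>n/3$, which forces $d=n/2$. Then $n$ is even, so $\gamma$ has odd order and preserves each of the two blocks. This is impossible because $\gamma$ has a cycle of length $k>n/2$.

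By Jordan's theorem \cite[Thm.\ 13.9]{Wie}, a primitive subgroup of $S_n$ that contains a cycle of prime length at most $n-3$ contains $A_n$. Hence $G=A_n$.
\end{proof}

By Lemma \ref{lem:spread} and Proposition \ref{prop:galois}, a root $\be$ of $f_t$ has $G=A_n$ and $0<s(\be)=O((\log n)/n)$. Theorem \ref{thm:alternating} now follows from Theorem \ref{thm:criterion}(i). \qed

\begin{thebibliography}{Smy08}
\setlength{\itemsep}{0pt}

\bibitem[AD99]{AD}
F.~Amoroso and S.~David. Le probl\`eme de Lehmer en dimension sup\'erieure. {\em J. Reine Angew. Math.}, 513:145--179, 1999.

\bibitem[ADv00]{ADv}
F.~Amoroso and R.~Dvornicich. A lower bound for the height in abelian extensions. {\em J. Number Theory}, 80(2):260--272, 2000.

\bibitem[AM16]{AM}
F.~Amoroso and D.~Masser. Lower bounds for the height in Galois extensions. {\em Bull. Lond. Math. Soc.}, 48(6):1008--1012, 2016.

\bibitem[Amo18]{Amo}
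F.~Amoroso. Mahler measure on Galois extensions. {\em Int. J. Number Theory}, 14(6):1605--1617, 2018.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler. {\em Heights in Diophantine geometry}. Cambridge University Press, 2006.

\bibitem[Bil97]{Bil}
Yu.~Bilu. Limit distribution of small points on algebraic tori. {\em Duke Math. J.}, 89(3):465--476, 1997.

\bibitem[Boy81]{Boyd}
D.~W. Boyd. Speculations concerning the range of Mahler's measure. {\em Canad. Math. Bull.}, 24(4):453--469, 1981.

\bibitem[Jen25]{Jen}
J.~Jenvrin. On the height of some generators of Galois extensions with big Galois group. {\em J. Number Theory}, 2025.

\bibitem[Osa87]{Osa}
H.~Osada. The Galois groups of the polynomials $X^n+aX^l+b$. {\em J. Number Theory}, 25(2):230--238, 1987.

\bibitem[Sel56]{Sel}
E.~S. Selmer. On the irreducibility of certain trinomials. {\em Math. Scand.}, 4:287--302, 1956.

\bibitem[Ser92]{Ser}
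J.-P. Serre. {\em Topics in Galois theory}. Jones and Bartlett, 1992.

\bibitem[Smy81]{Smy81}
C.~J. Smyth. On measures of polynomials in several variables. {\em Bull. Austral. Math. Soc.}, 23(1):49--63, 1981.

\bibitem[Smy86]{Smy86}
C.~J. Smyth. Additive and multiplicative relations connecting conjugate algebraic numbers. {\em J. Number Theory}, 23(2):243--254, 1986.

\bibitem[Smy08]{Smy08}
C.~J. Smyth. The Mahler measure of algebraic numbers: a survey. In {\em Number theory and polynomials}. Cambridge University Press, 2008. arXiv:math/0701397.

\bibitem[Swa62]{Swa}
R.~G. Swan. Factorization of polynomials over finite fields. {\em Pacific J. Math.}, 12:1099--1106, 1962.

\bibitem[Tsh20]{Tsh}
B.~Tshishiku. Arithmeticity of groups $\Z^n\rtimes\Z$. arXiv preprint, 2020.

\bibitem[Wie64]{Wie}
H.~Wielandt. {\em Finite permutation groups}. Academic Press, 1964.

\bibitem[Zha95]{Zha}
S.~Zhang. Positive line bundles on arithmetic varieties. {\em J. Amer. Math. Soc.}, 8(1):187--221, 1995.

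\end{thebibliography}

\end{document}
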